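\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\bbP{\mathbb{P}}
\def\bbE{\mathbb{E}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\Z{\mathbb{Z}}
\def\fF{\mathfrak{F}}
\def\fh{\mathfrak{h}}
\def\ft{\mathfrak{t}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\ii{\mathrm{i}}
\def\tO{\tilde O}
\def\Var{\operatorname{Var}}
\def\Re{\operatorname{Re}}

\title[Local limit theorems in all transient regimes]
{Local Limit Theorems for Random Walks in a Random Environment on a Strip
in All Transient Regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolgopyat and Goldsheid proved quenched and annealed Local Limit Theorems
(LLT) for lazy transient random walks in an i.i.d.\ environment on a strip
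when the Kesten--Kozlov--Spitzer exponent $s$ exceeds $2$. We prove an almost
sure quenched LLT with a polynomial error term for every $s>0$, without
laziness. For $2<s<\infty$ we show that the exact almost sure exponent of the
error, both in their LLT and in the quenched Central Limit Theorem for the
position, is $\min(\frac14,\frac12-\frac1s)$. For uniformly elliptic
environments this answers a question of Ahn and Peterson. Finally, we prove
the local form of the annealed stable limit theorems.
\end{abstract}

\maketitle

\section{Introduction.}

We study the probability that a transient random walk in an i.i.d.\ random
environment (RWRE) occupies a given site at a given time. For the nearest
neighbour walk on $\Z$, called the simple walk, Solomon \cite{So} found the
criterion for transience. Kesten, Kozlov and Spitzer \cite{KKS} showed that
the annealed limit laws are governed by one exponent $s>0$. They are Gaussian
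if $s\ge2$ and are built from $s$-stable laws if $s<2$.

For $s>2$ the quenched Central Limit Theorem (CLT) is due to Goldsheid
\cite{G1} and Peterson \cite{P1}. For $s<2$ there is no almost sure quenched
limit law \cite{P2,PZ}. Instead, with high probability over the environment, a
hitting time is close in law to a combination of exponential variables
attached to the deepest traps \cite{DG1,ESTZ,PS}. The strip model, which
contains walks on $\Z$ with bounded jumps, was introduced by Bolthausen and
Goldsheid \cite{BG}. Limit theorems for it were obtained in \cite{G2,R,DG2}.

Much less is known about local probabilities. Leskel\"a and Stenlund \cite{LS}
treated walks which never step to the left. Dolgopyat and Goldsheid proved
quenched and annealed LLTs for the simple walk \cite{DG3} and for lazy walks on
a strip \cite{DG4}. Both papers assume $s>2$ and give no rate of convergence.
For $s<1$ the walk is known to localize in one valley \cite{ESZ}, but we know
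of no LLT for any $s\le2$, even on $\Z$. The best almost sure rate known to us
in the quenched CLT for the position is $n^{-\frac14+\frac1{2s}+o(1)}$, proved
for the simple walk by Ahn and Peterson \cite{AP1}. They asked whether it is
optimal, and whether another centering or scaling would do better
\cite{AP1,AP2}.

This paper has three results. Theorem \ref{ThQ} is an almost sure quenched LLT
with a polynomial error, valid for all $s>0$. It removes both the diffusivity
and the laziness assumptions from the main theorem of \cite{DG4}. Theorem
\ref{ThRate} finds the exact exponent of the error in that theorem and in the
quenched CLT, and shows that in the CLT no centering or scaling improves it.
Theorem \ref{ThA} and Corollary \ref{CrKKS} give the local form of the
Kesten--Kozlov--Spitzer theorem.

Our starting point is that the probability of being at $z$ at time $n$, divided
by the expected number of visits to $z$, is exactly the conditional law of the
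time of the last visit to $z$. We estimate the characteristic function of this
time. At low frequencies we use a model of the occupation times with finite
range of dependence. At high frequencies we use the loops which the walk makes
inside traps.

Section \ref{ScRes} describes the model and states the results. Section
\ref{ScPre} collects estimates on the environment. The high frequency bound is
proved in Section \ref{ScChar}. Sections \ref{ScQ}, \ref{ScDiff} and
\ref{ScAnn} contain the proofs of the three theorems.

We do not discuss recurrent or multidimensional walks. LLTs for them can be
found in \cite{De,DG5} and in \cite{BCR} respectively.

\section{RWRE on a strip: the model and the results.}\label{ScRes}

\subsection{Definition of the model.}
The strip $\Z\times\{1,\dots,m\}$ is the union of the layers
$L_j=\{j\}\times\{1,\dots,m\}$. We write $\bar x=j$ if $x\in L_j$. An
environment $\omega$ is a sequence of triples $\omega_j=(P_j,Q_j,R_j)$ of
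non-negative $m\times m$ matrices with stochastic sum. The walk
$\xi_n=(X_n,Y_n)$ moves from $(j,i)$ to $(j+1,i')$, $(j-1,i')$, $(j,i')$ with
probabilities $P_j(i,i')$, $Q_j(i,i')$, $R_j(i,i')$.

The law of $\omega$ is $\bP$, and the quenched law of the walk started at $x$
is $\bbP_x$. We fix $o=(0,i_0)$, write $\bbP_\omega=\bbP_o$, and denote the
corresponding annealed law by $\mathrm P$. The hitting time of $L_j$ is $T_j$.
The norm of a matrix is its largest absolute row sum. Put
$\tilde P_j=(I-R_j)^{-1}P_j$ and $\tilde Q_j=(I-R_j)^{-1}Q_j$. We assume that
\begin{gather}
\{\omega_j\}_{j\in\Z}\ \text{ are i.i.d.,}\label{C1}\\
\|R_j\|\le1-\eps,\qquad \tilde P_j(i,i')\ge\eps,\qquad
\tilde Q_j(i,i')\ge\eps\quad\text{for all }i,i',\label{C2}
\end{gather}
where $\eps>0$ is a constant. The third assumption of \cite{DG4}, the laziness
condition $R_j(i,i)\ge\kappa>0$, is not made.

The walk is irreducible. Its period $d$ is shift invariant, hence almost surely
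constant. Set
\[
p_n(z)=\frac1d\sum_{u=0}^{d-1}\bbP_\omega(\xi_{n+u}=z).
\]
At most one term of this sum is non-zero. For lazy walks $d=1$ and
$p_n(z)=\bbP_\omega(\xi_n=z)$. For the simple walk $d=2$.

\subsection{Preparatory statements.}
By \cite{BG} there is a unique sequence of stochastic matrices $\zeta_j$ such
that $\zeta_j=U_jP_j$, where $U_j=(I-R_j-Q_j\zeta_{j-1})^{-1}$. Let
$A_j=U_jQ_j$. Then $X_n\to+\infty$ if and only if the top Lyapunov exponent
$\lambda$ of $\{A_j\}$ is negative, and in this case
$\zeta_j(i,i')=\bbP_{(j,i)}(Y_{T_{j+1}}=i')$. \emph{Throughout the paper we
assume \eqref{C1}, \eqref{C2} and $\lambda<0$.} By \cite[Lemma 2]{G2}, the limit
\[
r(\alpha)=\lim_{n\to\infty}\left(\bE\|A_n\cdots A_1\|^\alpha\right)^{1/n}
\]
exists for $\alpha\ge0$, and $r(0)=1$, $r'(0)=\lambda$. Let
$s=\sup\{\alpha:r(\alpha)<1\}\in(0,\infty]$. Since $\ln r$ is finite and
convex, $r<1$ on $(0,s)$, and $r(s)=1$ if $s<\infty$.

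Denote
\[
G(x,y)=\sum_{n\ge0}\bbP_x(\xi_n=y),\qquad g_x=G(x,x),\qquad \rho_x=G(o,x).
\]
With a large integer $k$ we associate the scales
\[
\ell=\lceil\ln^2k\rceil,\qquad N=k^{1/s},\qquad
B_k=\begin{cases}k^{1/s},&s<2,\\ \sqrt{k\ln k},&s=2,\\ \sqrt k,&s>2.\end{cases}
\]
We write $U\preceq V$, or $U=\tO(V)$, if for a.e.\ $\omega$ and every $\eta>0$
we have $|U|\le k^\eta V$ for all large $k$, uniformly in the remaining indices.
When the large parameter is the time $n$, it replaces $k$ in this definition. A
quantity is \emph{negligible} if it is $\tO(k^{-K})$ for every $K$. The
constants $c,C>0$ and $\theta\in(0,1)$ are non-random and may change from line
to line, and $U\asymp V$ means $cV\le U\le CV$. The standard normal density and
distribution function are $\varphi$ and $\fF$.

\subsection{The quenched LLT}
Let $z=(k,i)$. Denote by $\bbP^z$ the law $\bbP_\omega$ conditioned on visiting
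$z$, by $\Lambda$ the time of the last visit to $z$, and by $V_x$ the number of
visits to $x$ during $[0,\Lambda]$. Put
\[
\mu_z=\bbE^z\Lambda=\rho_z^{-1}\sum_x\rho_xG(x,z)-1 .
\]

Let $I_x=\{y:|\bar y-\bar x|\le\ell\}$. If $s\le2$, a site $x$ with
$1\le\bar x\le k+2\ell$ is called a \emph{bottom} if $\rho_x\ge N^{3/4}$ and $x$
is the point of maximum of $\rho$ on $I_x$, ties being broken
lexicographically. The set $I_x$ is then called a \emph{trap}. If $s>2$ there
are, by definition, no traps. For a bottom $x$ set
\[
w_x=\sum_{y\in I_x}\rho_y,\qquad
\pi_x=\begin{cases}1,&\bar x\le k-\ell,\\
\bbP^z(V_x>0)=\dfrac{\rho_xG(x,z)}{g_x\rho_z},&\bar x>k-\ell.\end{cases}
\]
For large $k$ at most one bottom is of the second kind. Let $\sigma_z^2$ be the
$\bbP^z$-variance of the sum of $V_y$ over the sites $y$ outside all traps. Let
$f_z$ be the density of
\begin{equation}\label{Model}
\mu_z+\sigma_z\mathcal N+\sum_{x\text{ bottom}}w_x(\epsilon_x\Gamma_x-\pi_x).
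\end{equation}
Here $\mathcal N$ is standard normal, the $\Gamma_x$ are standard exponential,
the $\epsilon_x$ are Bernoulli with mean $\pi_x$, and all of them are
independent.

\begin{theorem}[Quenched LLT]\label{ThQ}
Let $0<s\le\infty$. For a.e.\ $\omega$ and all large $k$ the density $f_z$
exists and is continuous, and
\[
\sup_{n}\left|\frac{p_n(z)}{\rho_z}-f_z(n)\right|\preceq
\begin{cases}
k^{-1/s}\cdot k^{-1/(4s)},&0<s\le2,\\
k^{-1/2}\cdot k^{-(3/2-3/s)},&2<s\le3,\\
k^{-1/2}\cdot k^{-1/2},&s>3.
\end{cases}
\]
\end{theorem}

We shall see that \eqref{Model} has variance $\tO(B_k^2)$. So the error is
smaller than the height of $f_z$ by a power of $k$. For $s>2$ the profile $f_z$
is Gaussian, and the second factors agree with the optimal Berry--Esseen rates
for hitting times of the simple walk \cite{AP1,AP2}. For $s<2$ the shape of the
profile has to depend on $\omega$ and $k$, in view of \cite{P2,PZ}. Weighted
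sums of exponentials appear in \cite{DG1,DG2,ESTZ,PS} as approximations in law
which hold in $\bP$-probability. Here the approximation is local, quantitative
and almost sure. We do not claim that the exponent $1/(4s)$ is optimal.

\subsection{Exact rates in the diffusive regime.}
Let $s>2$ and $b_n=\min\{k\ge0:\bbE_\omega T_k\ge n\}$. For positive constants
$a,D$ define
\begin{align*}
\cE_n(R)&=\max_{|k-b_n|\le R\sqrt n,\ i}\left|\frac{\sqrt{2\pi n}\,Da}{\rho_{(k,i)}}
\exp\left[\frac{(k-b_n)^2}{2D^2n}\right]p_n(k,i)-1\right|,\\
\cK_n(b,\varsigma)&=\sup_{t}\left|\bbP_\omega(X_n\le b+\varsigma t)-\fF(t)\right|.
\end{align*}
The main theorem of \cite{DG4} (Theorem 2.8 there) says that $\cE_n(R)\to0$
almost surely for lazy walks.

\begin{theorem}\label{ThRate}
Let $s>2$, $\gamma=\min(\frac14,\frac12-\frac1s)$ and
$a=\lim_{j\to\infty}\bE\sum_{x\in L_j}\rho_x$. There is $D>0$ such that the
following holds for a.e.\ $\omega$ and all $R,\eta>0$.

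(a) For all large $n$,
\[
\cE_n(R)\le n^{-\gamma+\eta},\qquad \cK_n(b_n,D\sqrt n)\le n^{-\gamma+\eta}.
\]

(b) If $s<\infty$, then each of the inequalities
\[
\cE_n(R)\ge n^{-\gamma-\eta},\qquad
\inf_{b\in\mathbb R,\ \varsigma>0}\cK_n(b,\varsigma)\ge n^{-\gamma-\eta}
\]
holds for infinitely many $n$.
\end{theorem}

For every finite $s>2$ the exponent $\gamma$ exceeds the exponent
$\frac14-\frac1{2s}$ of \cite{AP1}. By Lemma \ref{LmSeg} below, the centering
used there is $b_n+\tO(n^{1/2-\gamma})$, so part (a) applies to it as well. We
note that \cite{AP1} does not assume uniform ellipticity.

\subsection{The annealed LLT}
Let $\bar p_n(k)=\frac1d\sum_{u=0}^{d-1}\mathrm P(X_{n+u}=k)$. Put $\Delta_k=k$
if $s<1$, $\Delta_k=k/\ln k$ if $s=1$, and $\Delta_k=B_k$ if $s>1$.

\begin{theorem}[Annealed LLT]\label{ThA}
Let $0<s\le\infty$.

(a) If $k\to\infty$ and $0\le h=o(\Delta_k)$, then
$\Delta_k\sup_n|\bar p_n(k+h)-\bar p_n(k)|\to0$.

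(b) Suppose that $\varsigma_n\to\infty$ and that $(X_n-\alpha_n)/\varsigma_n$
converges under $\mathrm P$ to a law with a density $f$ which is continuous at
$t$. If $k_n\to\infty$, $(k_n-\alpha_n)/\varsigma_n\to t$ and
$\varsigma_n=O(\Delta_{k_n})$, then $\varsigma_n\bar p_n(k_n)\to f(t)$.
\end{theorem}

Let us recall the limit laws to which this applies. Let $\lambda(\omega_0)$ be
the leading eigenvalue of the matrix $A_0$ of the constant environment equal to
$\omega_0$. Assume that the law of $\ln\lambda(\omega_0)$ is non-arithmetic. Then
$(X_n-\alpha_n)/\varsigma_n$ converges in law under $\mathrm P$ in the following
cases, where $v$ is the speed.
\[
\begin{array}{llll}
0<s<1: &\alpha_n=0, &\varsigma_n=n^s,
  &\text{limit }\mathcal S^{-s},\ \mathcal S>0\ s\text{-stable};\\
1<s<2: &\alpha_n=vn, &\varsigma_n=n^{1/s}, &s\text{-stable limit};\\
s=1,\text{ simple walk}: &\alpha_n\sim cn/\ln n, &\varsigma_n=n/\ln^2n,
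  &1\text{-stable limit};\\
s=2,\text{ simple walk}: &\alpha_n=vn, &\varsigma_n=\sqrt{n\ln n},
  &\text{normal limit}.
\end{array}
\]
For the simple walk this is the theorem of \cite{KKS}. For the strip see
\cite{DG2} and the review in \cite[Section 2.3]{DG4}. In each case
$\varsigma_n\asymp\Delta_{k_n}$ along the sequences below, and the limit density
$f$ is continuous at $t$. Thus Theorem \ref{ThA}(b) gives the following.

\begin{corollary}\label{CrKKS}
In each of these four cases $\varsigma_n\bar p_n(k_n)\to f(t)$ whenever
$(k_n-\alpha_n)/\varsigma_n\to t$, where $t>0$ if $s<1$ and $t\in\mathbb R$
otherwise.
\end{corollary}

For $s>2$, annealed LLTs were obtained in \cite{DG3,DG4} from the quenched
ones. Our proof of Theorem \ref{ThA} does not use Theorem \ref{ThQ}.

\section{Preliminaries.}\label{ScPre}

\subsection{Occupation times.}
Put $\Pi_{j,j}=1$ and, for $j<n$ and $j<b\le\infty$,
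\[
\Pi_{j,n}=\frac{\bbP_{(n,1)}(T_j<T_{n+1})}{\bbP_{(j+1,1)}(T_{n+1}<T_j)},\qquad
W_j^b=\sum_{j\le n<b}\Pi_{j,n},\qquad W_j=W_j^\infty\ge1.
\]
Unlike $A_n\cdots A_{j+1}$, the variable $\Pi_{j,n}$ depends only on
$\omega_{j+1},\dots,\omega_n$. Let $G^b$ be the Green function of the walk killed
at $T_b$, so that $G^\infty=G$. Let $\fh(x,y)=G(x,y)/g_y$ be the probability of
hitting $y$ from $x$.

\begin{lemma}\label{LmG}
(a) $\Pi_{j,j+1}\asymp1$, and $\Pi_{j,n}\asymp\Pi_{j,l}\Pi_{l,n}$ for
$j\le l\le n$. For each $\alpha>0$ we have
$\bE\Pi_{0,n}^\alpha\asymp r(\alpha)^n$.

(b) If $\bar x,\bar y<b$, then
$G^b(x,y)\asymp\sum_{\max(\bar x,\bar y)\le n<b}\Pi_{\bar y,n}$.

(c) If $\bar x<\bar y$, then $\fh(x,y)\ge\eps$ and
$1-\fh(y,x)\le CW_{\bar x}^{\bar y}/g_x$. If $\bar x\le\bar y$, then
$1-\fh(x,y)\le C/g_y$.
\end{lemma}

\begin{proof}
We have $U_j=(I-\tilde Q_j\zeta_{j-1})^{-1}(I-R_j)^{-1}$ and
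$\|\tilde Q_j\|\le1-\eps$. Hence $\zeta_j\ge\eps$ entrywise, and the entries of
$A_j$ and $U_j$ lie in $[\eps^2,\eps^{-2}]$. So every entry of a product of these
matrices is comparable to its norm, and the norms of such products are
multiplicative up to constants.

The entry $(A_n\cdots A_{j+1})(i,i')$ is the expected number of jumps from
$L_{j+1}$ to $(j,i')$ made before $T_{n+1}$ by the walk started at $(n,i)$. A
jump from $L_{j+1}$ to $L_j$ occurs with probability $\bbP_{(n,i)}(T_j<T_{n+1})$.
After each such jump the walk comes back to some $y\in L_{j+1}$, and it makes no
further one with probability $\bbP_y(T_{n+1}<T_j)$. A non-negative function $u$
harmonic on $L_l$ satisfies
$u(l,\cdot)=\tilde P_lu(l+1,\cdot)+\tilde Q_lu(l-1,\cdot)$, so its values on
$L_l$ differ at most by the factor $1/\eps$. Therefore
$\Pi_{j,n}\asymp\|A_n\cdots A_{j+1}\|$, which gives the first two claims of (a).
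By independence, $\bE\Pi_{0,n}^\alpha$ is both sub- and supermultiplicative up to
a constant. Fekete's lemma gives the third claim.

The matrix of expected numbers of visits to $L_j$ before $T_{n+1}$, starting
from $L_n$, is $A_n\cdots A_{j+1}U_j$. Summing over $n$ we get (b).

Let $\bar x<\bar y$. The walk from $x$ enters $L_{\bar y}$ at $y$ with
probability at least $\eps$, and
$g_x=G^{\bar y}(x,x)+g_x\bbE_x\fh(\xi_{T_{\bar y}},x)$. Hence
$\eps(1-\fh(y,x))g_x\le G^{\bar y}(x,x)\le CW_{\bar x}^{\bar y}$. In particular,
for any $y$ we have $1-\fh(y',y)\le C/g_y$ for all $y'\in L_{\bar y+1}$. The last
claim follows, because a walk started at $x$ with $\bar x\le\bar y$ visits
$L_{\bar y+1}$.
\end{proof}

Consequently $\bE W_0^\alpha<\infty$ for $0<\alpha<s$, and
\begin{equation}\label{RhoG}
g_x\asymp W_{\bar x},\qquad
\eps g_x\le\rho_x\le g_x\le\rho_x+C\quad\text{if }\bar x\ge1.
\end{equation}

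Tail estimates of the following kind go back to Kesten \cite{K}; see \cite{DG2}
for the strip. We give a proof which needs no non-arithmeticity. For $u\ge1$ let
$\nu(u)=\min\{n:\Pi_{0,n}>u\}$.

\begin{lemma}\label{LmTail}
If $s<\infty$, then $\bP(\nu(u)<\infty)\asymp\bP(W_0>u)\asymp u^{-s}$ and
$\bP(\nu(u)\le l)\ge cu^{-s}-C\theta^l$.
\end{lemma}

\begin{proof}
Write $\nu=\nu(u)$. Since $\Pi_{0,\nu}\asymp u$, Lemma \ref{LmG}(a) gives
$\bE[\Pi_{0,n}^s;\nu\le n]\asymp u^s\bP(\nu\le n)$. Also $\Pi_{0,n}\to0$ a.s., so
$\bE[\Pi_{0,n}^s;\nu>n]\to0$ by bounded convergence. As
$\bE\Pi_{0,n}^s\asymp1$, we get $\bP(\nu<\infty)\asymp u^{-s}$. Moreover
$\bP(l<\nu<\infty)\le\sum_{n>l}\bE\Pi_{0,n}^{s/2}\le C\theta^l$.

It remains to bound the tail of $W_0$ from above. Let $\nu_0=0$ and
$\nu_q=\nu(2^q)$ for $q\ge1$. On $\{\nu_J=\infty\}$ we have
\[
W_0\le C\sum_{q<J}2^q1_{\nu_q<\infty}Z_q,\qquad
Z_q=\sum_{n\ge\nu_q}\min(1,\Pi_{\nu_q,n}).
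\]
Given $\nu_q<\infty$, the variable $Z_q$ has the law of $Z_0$, which has all
moments by Lemma \ref{LmG}(a). So the $L^{s+1}$ norm of the right hand side is at
most $C2^{J/(s+1)}$. By Markov's inequality
$\bP(W_0>2^J,\nu_J=\infty)\le C2^{-Js}$.
\end{proof}

\subsection{Backtracking and typical environments.}
Let $\beta_{j,l}=\max_{x\in L_j}\bbP_x(T_{j-l}<\infty)$. Lemma \ref{LmG} gives
$\beta_{j,l}\le\min(1,C\Pi_{j-l,j}W_j)$. Taking the moment of order
$\min(1,s/2)$ we recover the backtracking bound of \cite{DG2}:
\begin{equation}\label{Back}
\bE\beta_{j,l}\le C\theta^l .
\end{equation}

\begin{lemma}\label{LmEnv}
The following holds uniformly over the layers in $[-3k,3k]$.

(a) $\beta_{j,\ell}$ is negligible, and $W_j\le W_j\sum_{l\le j}\Pi_{l,j}\preceq N$.

(b) $\sum_jW_j^p\preceq k+N^p$ for each $p>0$. If $s\le2$, then
$\sum_j\min(1,W_jN^{-3/4})^3\preceq N^{1/2}$.

(c) If $|\bar x-\bar y|\le100\ell$, then
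$g_xg_y\,(1-\fh(x,y)\fh(y,x))\preceq N$. If also $|\bar x-\bar y|\ge\ell$, then
$g_xg_y\preceq N$.

(d) Let $s<\infty$, $0<\eta<1/s$ and $K\in\mathbb N$. Almost surely, for large
$k$ there are $K$ indices $j\in[k/4,k/2]$, at mutual distances at least
$100\ell$, with $W_j\ge Nk^{-\eta}$.
\end{lemma}

\begin{proof}
The claim on $\beta_{j,\ell}$ follows from \eqref{Back} and the Borel--Cantelli
lemma. The variables $W_j\sum_{l\le j}\Pi_{l,j}$ and $W_j^{j'}W_{j'}$ are products
of two independent factors, so their moments of any order $\alpha<s$ are
uniformly bounded. A union bound and the Borel--Cantelli lemma along $k=2^q$ give
the rest of (a), and also
\begin{equation}\label{Pair}
W_j^{j'}W_{j'}\preceq N\qquad\text{for }0<j'-j\le100\ell .
\end{equation}

By the ergodic theorem $\sum_jW_j^\alpha=O(k)$ for $\alpha<s$. Together with
$W_j\preceq N$ this gives the first claim of (b). By Lemma \ref{LmTail} the second
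sum has mean at most $CkN^{-3s/4}=CN^{s/4}\le CN^{1/2}$. Apply Markov's
inequality along $k=2^q$, and note that for $2^{q-1}<k\le2^q$ the sum is at most
a constant times its value at $2^q$.

The first claim of (c) follows from Lemma \ref{LmG}(c), \eqref{RhoG},
\eqref{Pair} and (a). If $|\bar x-\bar y|\ge\ell$, then $\fh(x,y)\fh(y,x)$ is
negligible, which gives the second.

The events $\{W_j^{j+\ell+1}\ge Nk^{-\eta}\}$, $j\in100\ell\Z$, are independent.
By Lemma \ref{LmTail} each has probability at least $ck^{s\eta-1}$. Chernoff's
bound and the Borel--Cantelli lemma give (d).
\end{proof}

Applying (a) with $100\ell$ in place of $k$ we also get
\begin{equation}\label{Origin}
W_j\preceq1\qquad\text{for }|j|\le100\ell .
\end{equation}

\subsection{Sums with finite range of dependence.}
The next lemma is a standard application of the Stein--Tikhomirov method
\cite{T}.

\begin{lemma}\label{LmStein}
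Let $\{Z_j\}$ be a finite family of centered variables in which subfamilies
indexed by sets at distance at least $l$ are independent. If $S=\sum Z_j$ has
variance $\sigma^2$, then
$|Ee^{\ii tS}-e^{-\sigma^2t^2/2}|\le Cl^2|t|^3\sum E|Z_j|^3$.
\end{lemma}

\begin{proof}
Let $Z_j'$ and $Z_j''$ be the sums of $Z_u$ over $|u-j|<l$ and $|u-j|<2l$. Put
$\phi(t)=Ee^{\ii tS}$. Since $Z_j$ is independent of $S-Z_j'$,
\[
\phi'(t)=\ii\sum E\big[Z_je^{\ii tS}(1-e^{-\ii tZ_j'})\big]
=-t\sum E\big[Z_jZ_j'e^{\ii tS}\big]+O\Big(t^2\sum E|Z_j|Z_j'^2\Big).
\]
Since $Z_jZ_j'$ is independent of $S-Z_j''$,
\[
\big|E[Z_jZ_j'e^{\ii tS}]-E[Z_jZ_j']\phi(t)\big|
\le|t|\big(E|Z_jZ_j'Z_j''|+E|Z_jZ_j'|\,E|Z_j''|\big).
\]
Now $\sum EZ_jZ_j'=\sigma^2$, so H\"older's inequality gives
$|\phi'+\sigma^2t\phi|\le Cl^2t^2\sum E|Z_j|^3$. Multiply by
$e^{\sigma^2t^2/2}$ and integrate.
\end{proof}

\section{Characteristic functions of hitting times.}\label{ScChar}

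For $j<k$ let $M_{j,k}(t)$ be the matrix with entries
$\bbE_{(j,i)}[e^{\ii tT_k};Y_{T_k}=i']$, and let $\Phi_{j,k}(t)=\|M_{j,k}(t)\|$.
Then $\Phi_{j,k}\le1$, and $\Phi_{j,k}\le\Phi_{j,l}\Phi_{l,k}$ for $j<l<k$. Put
$\Psi(t)=|t|^s$ if $s<2$, $\Psi(t)=t^2\ln(10/|t|)$ if $s=2$, and $\Psi(t)=t^2$ if
$s>2$.

\begin{theorem}\label{ThChar}
For $k\ge1$ and $0<|t|\le\pi/d$ we have $\bE\Phi_{0,k}(t)\le Ce^{-ck\Psi(t)}$.
\end{theorem}

\begin{proof}
\emph{Step 1: loops at one site.} Let $j<\bar x<b$ and let $\tau$ be the first
return time to $x$. Put
\[
g=G^b(x,x),\qquad Z=\bbE_x[1-e^{\ii t\tau};\tau<T_b].
\]
A walk from $L_j$ visits $x$ before $T_b$ with probability at least $\eps$. Given
this, the time between its first and last visits to $x$ before $T_b$ is
independent of the rest of the path. This time is a geometric sum of loop
lengths, and its characteristic function is $1/(1+gZ)$. Thus
$\Phi_{j,b}(t)\le1-\eps(1-|1+gZ|^{-1})$. Since $\Re Z\ge0$ and $g\ge1$,
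\begin{equation}\label{Loop}
1-\Phi_{j,b}(t)\ge c\min\big(1,\ \Re Z+g^2|Z|^2\big).
\end{equation}

\emph{Step 2: short loops.} Let $x=(0,1)$. The possible values of $\tau$ have
greatest common divisor $d$. Hence there are non-random $c_0>0$ and
$n_1,\dots,n_q$ with greatest common divisor $d$ such that the event
$\{\bbP_x(\tau=n_u)\ge c_0\text{ for all }u\}$ has positive $\bP$-probability. It
depends only on the layers in $(-l_0,l_0)$, where $l_0=\max n_u$. For
$|t|\le\pi/d$ we have $\sum_u(1-\cos n_ut)\ge ct^2$. So on this event
\eqref{Loop} gives $\Phi_{-l_0,l_0}(t)\le1-ct^2$. Using independent shifts of the
event we obtain $\bE\Phi_{0,k}(t)\le Ce^{-ckt^2}$.

It remains to treat $s\le2$ and small $t>0$. Let $l=\lceil\ln^2t\rceil$ and
$u\in[t^{-1/2},t^{-1}]$.

\emph{Step 3: valleys of depth $u$ with a narrow floor.} Let $\nu=\nu(u)$ and
\[
\Upsilon=\sum_{n\le0}\Pi_{n,0}+\sum_{0<n\le\nu}\Pi_{0,n}^{-1}.
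\]
The first sum is independent of $\nu$. By Lemma \ref{LmTail}, on $\{\nu\ge n\}$
we have $\bP(\nu<\infty\mid\omega_1,\dots,\omega_n)\le C(\Pi_{0,n}/u)^s$. Hence
$\bE[\Pi_{0,n}^{-s/2};n\le\nu<\infty]\le Cu^{-s}r(s/2)^n$. As $s/2\le1$, it
follows that $\bE[\Upsilon^{s/2};\nu<\infty]\le Cu^{-s}$. So for a large constant
$K$ and all small $t$ the event $E_0=\{\nu\le l,\ \Upsilon\le K\}$ has
probability at least $cu^{-s}$.

Let $E_j\subset\{W_j>u\}$ be the shift of $E_0$ to the layer $j$. For $j<j'$ we
have $W_j\le W_j^{j'}+C\Pi_{j,j'}W_{j'}$, and $W_{j'}$ is independent of
$(W_j^{j'},\Pi_{j,j'})$. Therefore
\begin{align*}
\bP(E_j\cap E_{j'})&\le\bP(W_j^{j'}>u/2)\,\bP(W_{j'}>u)
+\bP\big(\min(1,2C\Pi_{j,j'})W_{j'}>u\big)\\
&\le Cu^{-2s}+Cu^{-s}\theta^{j'-j}.
\end{align*}
Since $lu^{-s}\le1$, the second moment method gives
\begin{equation}\label{Union}
\bP(E_1\cup\dots\cup E_l)\ge clu^{-s}.
\end{equation}

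\emph{Step 4: loops in such a valley.} Suppose that $E_j$ occurs, $1\le j\le l$.
Take $x=(j,1)$ and $b=j+\nu+1\le3l$, with $\nu$ computed from the layer $j$. By
Lemma \ref{LmG}, $g\ge cu$, and $G^b(x,y)/g$ is at most $C\Pi_{\bar y,j}$ if
$\bar y\le j$ and at most $C\Pi_{j,\bar y}^{-1}$ if $j<\bar y<b$. Thus
\[
\bbE_x\min(\tau,T_b)=\frac1g\sum_yG^b(x,y)\le K',
\]
where $K'$ is a constant. Also $\bbP_x(\tau<T_b)=1-1/g\ge1/2$, so
$\bbP_x(\tau<T_b,\ \tau\le4K')\ge1/4$. On the last event $\sin t\tau\ge t/2$. The
sine can be negative only if $t\tau>\pi$, and $\sin^2\le2(1-\cos)$. By the
Cauchy--Schwarz and Markov inequalities,
\[
|Z|\ge\bbE_x[\sin t\tau;\tau<T_b]\ge t/8-(K't/\pi)^{1/2}(2\Re Z)^{1/2}.
\]
This forces $|Z|\ge ct$. By \eqref{Loop},
$1-\Phi_{0,3l}(t)\ge1-\Phi_{0,b}(t)\ge cu^2t^2$. Together with \eqref{Union} this
yields
\[
1-\bE\Phi_{0,3l}(t)\ge clt^2\int_{t^{-1/2}}^{t^{-1}}u^{1-s}\,du\ge cl\Psi(t).
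\]

\emph{Step 5: independence.} Define $M^*$ as $M_{0,3l}(t)$, but with the
expectations restricted to $\{T_{3l}<T_{-3l}\}$. Let
$\Phi^*=\|M^*\|+\max_{x\in L_0}\bbP_x(T_{-3l}<T_{3l})$. Then
$\Phi_{0,3l}\le\Phi^*\le\Phi_{0,3l}+2\beta_{0,3l}$. By \eqref{Back} and the choice
of $l$, $\bE\Phi^*\le1-cl\Psi(t)$ for small $t$. The shifts of $\Phi^*$ by
multiples of $6l$ are independent. Hence
$\bE\Phi_{0,k}(t)\le(1-cl\Psi(t))^{\lfloor k/6l\rfloor}$. Since $l\Psi(t)\le1$,
the theorem follows.
\end{proof}

Let $z=(k,i)$ and $\bar x<k$. Define $p_n^x(z)$ as $p_n(z)$ for the walk started
at $x$, for all $n\in\Z$, the probabilities at negative times being zero. Let
$\hat p^x(t)=\sum_n\bbP_x(\xi_n=z)e^{\ii tn}$. The times at which $z$ can be
visited lie in one residue class modulo $d$. If $n'\in[n,n+d)$ belongs to this
class, then
\begin{equation}\label{Inv}
p^x_n(z)=\frac1{2\pi}\int_{-\pi/d}^{\pi/d}e^{-\ii tn'}\hat p^x(t)\,dt,\qquad
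|\hat p^x(t)|\le g_z\Phi_{\bar x,k}(t).
\end{equation}
The inequality comes from the strong Markov property at $T_k$.

\section{Proof of Theorem \ref{ThQ}.}\label{ScQ}

\subsection{The last visit.}
The probability that the last visit to $z$ occurs at time $n$ is
$\bbP_\omega(\xi_n=z)/g_z$, and $z$ is visited with probability $\rho_z/g_z$.
Hence
\[
\bbP^z(\Lambda=n)=\bbP_\omega(\xi_n=z)/\rho_z .
\]
So $\phi_z=\hat p^o/\rho_z$ is the characteristic function of
$\Lambda=\sum_xV_x-1$. By \eqref{Inv} and \eqref{RhoG},
$|\phi_z|\le\Phi_{0,k}/\eps$. Theorem \ref{ThChar} and the Borel--Cantelli lemma
show that for each $\eta>0$
\begin{equation}\label{High}
\int_{k^\eta/B_k\le|t|\le\pi/d}|\phi_z(t)|\,dt\quad\text{is negligible.}
\end{equation}

\subsection{A model with finite range of dependence.}\label{SSFin}
Fix $\omega$. For $j\ge0$ and $1\le i\le m$ take independent paths $\gamma_{j,i}$,
distributed as the walk from $(j,i)$ stopped at $T_{j+1}$. We call them pieces
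of index $j$, and we realize $\xi$ by concatenating pieces, starting from $o$.
Let $\gamma'_{j,i}=\gamma_{j,i}$ unless this piece reaches $L_{j-\ell}$, in which
case $\gamma'_{j,i}$ is the single step from $(j,i)$ to $(j+1,1)$.

For $j>-\ell$ let $\xi^j$ be the path obtained by concatenating the pieces
$\gamma'$ until $L_{j+2\ell}$ is reached. It starts from $(j-2\ell,1)$ if
$j>2\ell$ and from $o$ otherwise. Thus it uses only indices in
$[j-2\ell,j+2\ell)$. Define $V'_x$ as follows.
\begin{itemize}
\item If $-\ell<\bar x\le k-\ell$, it is the number of visits of $\xi^{\bar x}$
to $x$.
\item If $|\bar x-k|<\ell$, it is the number of visits of $\xi^k$ to $x$ up to
and including its last visit to $z$.
\item Otherwise $V'_x=0$.
\end{itemize}
Let $\bbP'$ be the law of the pieces conditioned on the event that $\xi^k$ visits
$z$.

\begin{lemma}\label{LmFin}
For a.e.\ $\omega$ and large $k$ the following holds.

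(a) Under $\bbP'$ we have $\|V'_x\|_3\le C\ell g_x$. Subfamilies of $\{V'_x\}$
indexed by sets of layers at mutual distances at least $5\ell$ are independent.

(b) The families $\{V_x\}$ under $\bbP^z$ and $\{V'_x\}$ under $\bbP'$ can be
coupled so that $\sum_x\|V_x-V'_x\|_2$ is negligible.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the event that
\begin{itemize}
\item $\gamma'_{j,i}=\gamma_{j,i}$ for all $j\le2k$ and all $i$;
\item any $\ell$ consecutive indices in $[0,2k]$ contain one whose $m$ pieces all
end at the same site;
\item $\xi$ does not return to $L_k$ after $T_{2k}$.
\end{itemize}
The pieces of a given index have a common endpoint with probability at least
$\eps^m$. So by Lemma \ref{LmEnv}(a) the complement of $\mathcal G$ has negligible
probability.

On $\mathcal G$, for $j\le k$ the paths $\xi$ and $\xi^j$ use the same pieces with
indices in $[j-\ell,j+2\ell)$, and all visits to $L_j$ belong to pieces with
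indices in $[j,j+\ell)$. Therefore, on $\mathcal G$, the path $\xi$ visits $z$ if
and only if $\xi^k$ does, and then $V_x=V'_x$ for all $x$. It follows that both
conditioning events have probability at least $\eps/2$, and that the laws of the
two families are at negligible total variation distance.

The number of visits to $x$ by $\xi$, or by any one piece, is dominated by a
geometric variable with mean $g_x$. This gives $\|V_x\|_3\le Cg_x$ and
$\|V'_x\|_3\le C\ell g_x$. Treat all pieces with indices in $[k-2\ell,k+2\ell)$ as
a single variable. Under $\bbP'$ this variable and the other pieces are
independent, and it affects $V'_x$ only if $k-4\ell<\bar x<k+\ell$. This proves
(a).

Take a maximal coupling. By H\"older's inequality
$\|V_x-V'_x\|_2\le C\ell g_x\operatorname{Prob}(V_x\ne V'_x)^{1/6}$, so the sum
over $|\bar x|\le2k$ is negligible. If $|\bar x|>2k$, then $V'_x=0$, and $V_x>0$
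requires backtracking by at least $|\bar x|/2$ layers from $L_0$ or from
$L_{\bar x}$. By Lemma \ref{LmEnv}(a) at the scale $|\bar x|$, the norm
$\|V_x\|_2$ decays faster than any power of $|\bar x|$. This proves (b).
\end{proof}

\subsection{The case $s>2$.}
Apply Lemma \ref{LmStein} to the centered sums of $V'_x$ over layers. By Lemmas
\ref{LmFin} and \ref{LmEnv}(b), for $|t|\le\pi$ and up to a negligible term,
\begin{equation}\label{Low1}
|\phi_z(t)-\hat f_z(t)|\preceq|t|^3(k+N^3).
\end{equation}
Here $\hat f_z$ is the characteristic function of \eqref{Model}. Let $\eta>0$ be
small. By \eqref{High} there is $t\le2k^{\eta-1/2}$, $t>0$, with
$1/2\ge|\phi_z(t)|\ge1-\sigma_z^2t^2/2$. Hence
\begin{equation}\label{SigLow}
\sqrt k\preceq\sigma_z .
\end{equation}
So the integral of $|\hat f_z|$ over $|t|\ge k^\eta/B_k$ is negligible for each
$\eta>0$.

\subsection{The case $s\le2$.}
Call a site deep if $\rho_y\ge N^{3/4}$, and consider only the layers in
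$(-\ell,2k]$. By \eqref{Origin}, deep sites have $\bar y>100\ell$. By Lemma
\ref{LmEnv}(c), the distance between the layers of two deep sites is either less
than $\ell$ or more than $100\ell$. So distinct bottoms are more than $100\ell$
layers apart. Moreover, every deep $y$ with $\bar y<k+\ell$ lies in a trap.
Indeed, the point of maximum of $\rho$ within $2\ell$ layers of $y$ is deep, so it
is within $\ell$ layers of $y$, and so it is a bottom. By Lemma \ref{LmEnv}(b)
there are $\tO(N^{1/2})$ bottoms.

That the occupation times inside a trap are nearly proportional is a central
idea of \cite{DG1,DG2}. We need a quantitative form of it.

\begin{lemma}\label{LmTrap}
For each bottom $x$, the variable $\sum_{y\in I_x}V_y$ under $\bbP^z$ can be
coupled with $w_x\epsilon_x\Gamma_x$ so that their $L^2$ distance is
$\tO(\sqrt N)$, uniformly in $x$.
\end{lemma}

\begin{proof}
Under $\bbP^z$ the walk up to time $\Lambda$ is a killed Markov chain, namely the
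Doob transform of $\xi$ by $G(\cdot,z)$. Its Green function is
$G(x,y)G(y,z)/G(x,z)$. This equals $g_x$ on the diagonal, so the hitting
probabilities $\fh^z$ of this chain satisfy
$\fh^z(x,y)\fh^z(y,x)=\fh(x,y)\fh(y,x)$. By the Markov property
$\bbE^zV_x^2\le2\fh^z(o,x)g_x^2$ and, for $y\ne x$,
\[
\bbE^zV_xV_y=g_xg_y\big[\fh^z(o,x)\fh^z(x,y)+\fh^z(o,y)\fh^z(y,x)\big].
\]
Hence, for $y\in I_x$, Lemma \ref{LmEnv}(c) gives
\begin{align*}
\bbE^z\left(\frac{V_x}{g_x}-\frac{V_y}{g_y}\right)^2
&\le2(1-\fh^z(x,y))+2(1-\fh^z(y,x))\\
&\le4(1-\fh(x,y)\fh(y,x))\preceq\frac N{g_xg_y}.
\end{align*}
By \eqref{RhoG} we have $g_y\le Cg_x$ and $|g_y-\rho_y|\le C$ on $I_x$. Therefore
$\|V_y-\rho_yV_x/g_x\|_2\preceq\sqrt N$. Summing over $y$,
\[
\Big\|\sum_{y\in I_x}V_y-w_xV_x/g_x\Big\|_2\preceq\sqrt N .
\]

Given $V_x>0$, the variable $V_x$ has the law of $\lceil g'\Gamma_x\rceil$, where
$e^{-1/g'}=1-1/g_x$, so that $|g'-g_x|\le1$. Since $w_x\le C\ell g_x$, replacing
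$V_x/g_x$ by $1_{V_x>0}\Gamma_x$ costs $O(\ell)$ in $L^2$. This finishes the proof
if $\bar x>k-\ell$. If $\bar x\le k-\ell$, then
\[
\bbP^z(V_x=0)\le\eps^{-1}\big(1-\fh(o,x)+\beta_{k,\ell}\big)\preceq1/g_x .
\]
So replacing the indicator by $1$ costs $\tO(w_xg_x^{-1/2})=\tO(\sqrt N)$.
\end{proof}

Split the layers in $(-\ell,k+\ell)$ into three groups: those in traps, the
\emph{buffer} layers $j$ with $\ell<|j-\bar x|\le6\ell$ for some bottom $x$, and
the remaining \emph{flat} layers. Split $\sum_y(V'_y-\bbE'V'_y)$ accordingly.

On the buffer layers $g_y\preceq N^{1/4}$ by Lemma \ref{LmEnv}(c). So their total
contribution has $L^2$ norm $\tO(N^{3/4})$.

By Lemma \ref{LmFin}(a), the contributions of the individual traps and the
contribution of the flat layers are independent. Apply Lemmas \ref{LmFin}(b) and
\ref{LmTrap} to each trap, with independent couplings. The centered errors are
then orthogonal. So the total contribution of the traps is within
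$\tO((N^{1/2}\cdot N)^{1/2})=\tO(N^{3/4})$ of
$\sum w_x(\epsilon_x\Gamma_x-\pi_x)$ in $L^2$.

On the flat layers $W_j\le CN^{3/4}$. By Lemma \ref{LmEnv}(b) the sum of $W_j^3$
over them is $\tO(N^{9/4}N^{1/2})$. By Lemma \ref{LmStein}, the characteristic
function of their contribution is within $\tO(|t|^3N^{11/4})$ of the Gaussian one
with the same standard deviation $\sigma'$. By the buffer estimate and Lemma
\ref{LmFin}(b), $|\sigma'-\sigma_z|\preceq N^{3/4}$. Altogether,
\begin{equation}\label{Low2}
|\phi_z(t)-\hat f_z(t)|\preceq|t|N^{3/4}+|t|^3N^{11/4}.
\end{equation}

Let $\eta>0$ be small and $K\in\mathbb N$. By Lemma \ref{LmEnv}(d), for large $k$
there are $K$ bottoms with $\pi_x=1$ and $w_x\ge cNk^{-\eta/2}$. Thus
$|\hat f_z(t)|\le(c|t|Nk^{-\eta/2})^{-K}$. Since $K$ is arbitrary, the integral of
$|\hat f_z|$ over $|t|\ge k^\eta/B_k$ is again negligible.

\subsection{End of the proof.}
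In both cases $\hat f_z$ is integrable, so $f_z$ exists and is continuous.
Compare \eqref{Inv} with the inversion formula for $f_z(n)$. The frequencies
$|t|\ge k^\eta/B_k$ contribute negligibly to both. On the remaining interval,
replacing $n'$ by $n$ costs $O(k^{2\eta}B_k^{-2})$. The integral of \eqref{Low1}
over this interval is $\tO(k^{4\eta-2}(k+N^3))$, and that of \eqref{Low2} is
$\tO(k^{4\eta}N^{-5/4})$. Since $\eta$ is arbitrary, Theorem \ref{ThQ} is proved.

Finally, by Lemmas \ref{LmFin} and \ref{LmEnv}(b),
$\sigma_z^2+\sum w_x^2\preceq\sum_{|j|\le3k}W_j^2\preceq B_k^2$. This is the
variance bound stated after the theorem. \qed

\section{The diffusive regime.}\label{ScDiff}

\subsection{Occupation times of segments.}
In this section $s>2$. Put $a_j=\sum_{x\in L_j}\rho_x$ and $\ft_k=\sum_{j<k}a_j$.
The series converges by Lemma \ref{LmG}. The next lemma sharpens fluctuation
bounds of \cite{G1,AP1,DG4}. As in \cite[Section 4]{DG4}, we approximate by
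local functions of the environment.

\begin{lemma}\label{LmSeg}
The limit $a=\lim\bE a_j\ge1$ exists. There is $\bar D>0$ such that, for
$z=(k,i)$,

(a) $|\mu_z-\ft_k|\preceq\max_{|j-k|\le4\ell}W_j\preceq N$ and
$|\bbE_\omega T_k-\ft_k|\preceq N$;

(b) $|\ft_{j'}-\ft_j-a(j'-j)|\preceq\sqrt{j'-j}+N$ for $0\le j\le j'\le2k$;

(c) $|\sigma_z-\bar D\sqrt k|\preceq N$.
\end{lemma}

\begin{proof}
Let $S_j$ and $S_j^\infty$ be the times spent in $L_j$ by $\xi^j$ and by $\xi$,
with no conditioning. For $j>10\ell$ put
\[
a_j^\ell=\bbE_\omega S_j,\qquad
c_j^\ell=\sum_{|l-j|<4\ell}\operatorname{Cov}_\omega(S_j,S_l).
\]
The covariances with $|l-j|\ge4\ell$ vanish. For fixed $\ell$ both sequences are
stationary, their $j$-th terms depend only on the layers within $7\ell$ of $j$,
and
\[
0\le a_j^\ell\le C\ell W_j,\qquad |c_j^\ell|\le C\ell^3\max_{|l-j|<4\ell}W_l^2 .
\]
The event $S_j\ne S_j^\infty$ requires a modified piece with index in
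$[j-2\ell,j+2\ell)$, or no common endpoint at any index in $[j-2\ell,j-\ell)$, or
a return to $L_j$ after $T_{j+2\ell}$. By \eqref{Back} its annealed probability is
at most $C\theta^\ell$. Both variables have norm $O(\ell)$ in $L^p(\mathrm P)$ for
$2<p<\min(s,3)$. By H\"older's inequality,
\begin{equation}\label{Loc}
\|a_j^\ell-a_j\|_{L^2(\bP)}\le\|S_j-S_j^\infty\|_{L^2(\mathrm P)}\le C\theta^\ell .
\end{equation}
So $a_j^\ell-a_j$ is negligible for $10\ell<j\le2k$. Also, by \eqref{Loc},
$\bE a_j^\ell$ and $\bE c_j^\ell$ change by $O(\theta^\ell)$ when $\ell$ increases
by one. They therefore converge exponentially fast as $\ell\to\infty$. The first
limit is $a=\lim\bE a_j$. Call the second one $c_*$.

For $10\ell<j\le k-4\ell$ we have $S_j=\sum_{x\in L_j}V'_x$, and these variables
have the same joint law under $\bbP'$ as without conditioning. Lemma \ref{LmFin}
and \eqref{Origin} now give the first claim of (a). The difference
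$\ft_k-\bbE_\omega T_k$ is the expected time spent to the left of $L_k$ after
$T_k$. It is at most $CW_k\sum_{j<k}\Pi_{j,k}\preceq N$.

Let $M=k^\eta N$. Replace $a_j^\ell$ by $0$ if it exceeds $M$, and $c_j^\ell$ by
$0$ if $|c_j^\ell|>M^2$. Almost surely, for large $k$ this changes no term with
$j\le2k$. Using $\bE W_0^\alpha<\infty$ with $\alpha$ close enough to $s$, we see
that the means change by at most $M/k$ and $M^2/k$. The truncated variables have
variances at most $\ell^C$ and $\ell^CM^2$. Split an interval of length $h\le2k$
into residue classes modulo $15\ell$, and apply Bernstein's inequality to each
class. Outside an event of probability $e^{-\ell}$, the two sums over the
interval differ from their means by at most $\ell^C(\sqrt h+M)$ and
$\ell^C(\sqrt hM+M^2)$. A union bound over the intervals, the Borel--Cantelli
lemma and \eqref{Origin} give (b). They also give
\[
\Var_\omega\Sigma=c_*k+\tO(\sqrt kN),\qquad
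\Sigma=\sum_{10\ell<j\le k-4\ell}S_j ,
\]
because $\Var_\omega\Sigma$ differs from $\sum c_j^\ell$ by boundary terms of size
$\tO(N^2)$. By Lemma \ref{LmFin},
$|\sigma_z-(\Var_\omega\Sigma)^{1/2}|\preceq N$. Since $s>2$, \eqref{SigLow}
forces $c_*>0$. So (c) holds with $\bar D=\sqrt{c_*}$.
\end{proof}

\subsection{Upper bounds.}
\begin{proof}[Proof of Theorem \ref{ThRate}(a)]
Here $N=n^{1/s}$. Put $D=\bar Da^{-3/2}$ and
$\sigma=\bar D\sqrt{n/a}=aD\sqrt n$. By Lemma \ref{LmSeg} and the bound
$a_j\preceq N$, we have $|\ft_{b_n}-n|\preceq N$ and $|b_n-n/a|\preceq\sqrt n$.

Consider $z=(k,i)$ in the window $|k-b_n|\le\sqrt n\ln n$. There
$|\mu_z-\ft_k|+|\sigma_z-\sigma|\preceq N$, and the error in Theorem \ref{ThQ} is
$\tO(N/n)$. Hence
\begin{equation}\label{Dens}
\frac{\sigma p_n(z)}{\rho_z}=\varphi\left(\frac{\ft_k-n}\sigma\right)
+\tO\left(\frac N{\sqrt n}\right).
\end{equation}
By Lemma \ref{LmSeg}(b), in the same window
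\begin{equation}\label{Lin}
\frac{\ft_k-n}\sigma=\frac{k-b_n}{D\sqrt n}+\tO(n^{-\gamma}).
\end{equation}
These two formulas give $\cE_n(R)\preceq n^{-\gamma}$.

Multiply \eqref{Dens} by $\rho_z/\sigma$ and sum over consecutive layers of the
window. As $\ft_{k+1}-\ft_k=a_k$, we get a Riemann sum for $\int\varphi$ with mesh
$\tO(N/\sqrt n)$, over an interval of length $O(\ln n)$. By \eqref{Lin} the ends
of the window correspond to the points $\pm(D^{-1}+o(1))\ln n$. So the window has
$p_n$-mass $1-\tO(N/\sqrt n)$. Since $|X_{n+u}-X_n|<d$ for $0\le u<d$, we conclude
that, uniformly in $k$,
\begin{equation}\label{Cdf}
\bbP_\omega(X_n<k)=\fF\left(\frac{\ft_k-n}\sigma\right)
+\tO\left(\frac N{\sqrt n}\right).
\end{equation}
With \eqref{Lin} this gives $\cK_n(b_n,D\sqrt n)\preceq n^{-\gamma}$.
\end{proof}

\subsection{Lower bounds.}
We use the following consequence of Lemma \ref{LmSeg}. Given $R$, there is
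$\delta>0$ such that for large $k$, if $j\in[k/4,k]$ and
$|n-\ft_j|\le\delta\sqrt k+1$, then $n\asymp k$ and $|j-b_n|\le R\sqrt n/2$. Below,
$\eta>0$ is small and constants may depend on $R$ and $\eta$.

\begin{proof}[Proof of Theorem \ref{ThRate}(b) for $2<s\le4$]
Here $\gamma=\frac12-\frac1s$. By Lemma \ref{LmEnv}(d), for large $k$ there is
$x=(j,1)$ with $j\in[k/4,k/2]$ and $\rho_x\ge cNk^{-\eta}$. Let
$n_0=\lfloor\ft_j\rfloor$. Theorem \ref{ThQ} and Lemma \ref{LmSeg} give
$p_{n_0}(x)\ge c\rho_x/\sqrt k$. So for some $n\in[n_0,n_0+d)$ the law of $X_n$ has
an atom of mass at least $ck^{-\gamma-\eta}$. Its Kolmogorov distance from any
continuous law is at least half of this mass. This proves the bound on $\cK_n$.

Now let $z_\pm=(j\pm10\ell,1)$. By Lemma \ref{LmEnv}(c), $W_l\preceq k^\eta$ for
$\ell\le|l-j|\le100\ell$. Hence Lemma \ref{LmSeg}(a) gives
$\mu_{z_+}-\mu_{z_-}\ge cNk^{-\eta}$. Expand the normal density with mean $\mu$ and
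standard deviation $\varsigma$ around $(\mu,\varsigma)=(n_0,\bar D\sqrt j)$. We get
\[
f_{z_+}(n)-f_{z_-}(n)=F_1(n-n_0)(\mu_{z_+}-\mu_{z_-})
+F_2(n-n_0)(\sigma_{z_+}-\sigma_{z_-})+\tO(N^2k^{-3/2}),
\]
where $F_1$ is odd, $F_2$ is even, and $|F_1(\lfloor\delta\sqrt k\rfloor)|\ge c/k$.
So for one of the two times $n=n_0\pm\lfloor\delta\sqrt k\rfloor$ the left hand
side has modulus at least $cNk^{-1-\eta}$. The error $\tO(k^{-1}+N^3k^{-2})$ in
Theorem \ref{ThQ} is of smaller order. Thus
\[
\left|\frac{p_n(z_+)}{\rho_{z_+}}-\frac{p_n(z_-)}{\rho_{z_-}}\right|
\ge cNk^{-1-\eta}.
\]
By the definition of $\cE_n$, the same difference is at most
$C\cE_n(R)/\sqrt k+C\ell/k$. Hence $\cE_n(R)\ge ck^{-\gamma-\eta}$.
\end{proof}

For $s>4$ the error comes from the roughness of $j\mapsto\ft_j$. We separate it
from any smooth approximation by taking differences of high order. Let
$\nabla_h\ft_j=\ft_{j+h}-\ft_j$.

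\begin{lemma}\label{LmRough}
Let $4<s<\infty$, $0<\eta<1/4$, $q\ge2$ and $h=\lfloor k^{1/2-\eta}\rfloor$.
Almost surely, for large $k$ there is $j\in[k/2,k]$ with
$|\nabla_h^q\ft_j|\ge k^{1/4-\eta}$.
\end{lemma}

\begin{proof}
We have $\nabla_h^q\ft_j=\sum_{0\le u<qh}\kappa_ua_{j+u}$, where the $\kappa_u$ are
bounded, have sum zero, and equal $(-1)^{q-1}$ for $u<h$. Up to a negligible term
this is the centered variable $\Xi_j=\sum\kappa_ua^\ell_{j+u}$. Since $s>4$ and the
range of dependence is $O(\ell)$, we have $\bE\Xi_j^4\le\ell^Ch^2$.

Choose at least $ch/\ell$ disjoint intervals
$J=(l,l+\ell]\subset[j+10\ell,j+h-10\ell]$, and let $\omega_J$ be the environment
in $J$. Only $O(\ell)$ of the variables $a^\ell_{j+u}$ depend on $\omega_J$. They
are non-negative, have bounded means, and have the same coefficient. Hence
\[
(-1)^{q-1}\bE[\Xi_j\mid\omega_J]\ge\bE[a_l^\ell\mid\omega_J]-C\ell .
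\]
Now $a_l\ge cW_l^{l+\ell+1}$, and the right hand side is a function of
$\omega_J$. By \eqref{Loc} and Lemma \ref{LmTail},
\[
\big\|\bE[\Xi_j\mid\omega_J]\big\|_2
\ge\big\|(cW_l^{l+\ell+1}-C\ell)^+\big\|_2-C\theta^\ell\ge\ell^{-C}.
\]
The centered functions of $\omega_J$ for different $J$ form orthogonal subspaces,
so $\bE\Xi_j^2\ge h\ell^{-C}$. By the Paley--Zygmund inequality,
$\bP(|\Xi_j|\ge2k^{1/4-\eta})\ge\ell^{-C}$. There are at least $c\sqrt k$ indices
$j\in[k/2,k]$ with independent $\Xi_j$. The Borel--Cantelli lemma completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThRate}(b) for $4<s<\infty$]
Let $\eta<\frac14-\frac1s$ and $q>1/\eta$. Take $j$ from Lemma \ref{LmRough}. Put
$n=\lfloor\ft_j-\delta\sqrt k\rfloor$, and for $0\le u\le q$ put $k_u=j+uh$ and
$y_u=(\ft_{k_u}-n)/\sigma$. Let $\nabla^q$ denote the $q$-th difference in $u$.
Then $y_0\asymp1$, and by Lemmas \ref{LmSeg}(b) and \ref{LmRough}
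\[
y_u=y_0+uah/\sigma+e_u,\qquad |e_u|\preceq k^{-1/4-\eta/2},\qquad
|\nabla^qe_u|\ge ck^{-1/4-\eta}.
\]
For $\psi=\varphi$ or $\psi=\fF$, Taylor's formula gives
\[
\nabla^q\psi(y_u)=\psi'(y_0)\nabla^qe_u+O(k^{-q\eta})+\tO(k^{-1/4-3\eta/2}).
\]
The errors in \eqref{Dens} and \eqref{Cdf} are $o(k^{-1/4-\eta})$. So the $q$-th
differences of $\sigma p_n(k_u,1)/\rho_{(k_u,1)}$ and of $\bbP_\omega(X_n<k_u)$ both
have modulus at least $ck^{-1/4-\eta}$.

Fix a small $c_1>0$. For every $b$ and every $\varsigma\ge c_1\sqrt n$ we have
$\nabla^q\psi((k_u-b)/\varsigma)=O(k^{-q\eta})=O(1/k)$. Hence $\cE_n(R)$ and all
such $\cK_n(b,\varsigma)$ are at least $ck^{-1/4-\eta}$. If
$\varsigma<c_1\sqrt n$, part (a) gives $\bbP_\omega(|X_n-b|\le\varsigma)\le1/2$,
while $\fF(1)-\fF(-1)>2/3$. In that case $\cK_n(b,\varsigma)\ge1/12$.
\end{proof}

\section{Proof of Theorem \ref{ThA}.}\label{ScAnn}

We follow the familiar principle that a limit law and a smoothness estimate
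together imply an LLT; compare \cite{DM,BCR}. By stationarity, moving the target
is the same as moving the starting point. This in turn amounts to a random shift
of time, which is controlled by Theorem \ref{ThChar}.

\begin{proof}[Proof of part (a)]
The function $\chi(y)=\bE\min(1,yW_0)$ is increasing and concave. By Lemma
\ref{LmTail}, as $y\to0$ it is comparable to $y^s$ if $s<1$ and to $y\ln(1/y)$ if
$s=1$. It is comparable to $y$ if $s>1$. Therefore
\begin{equation}\label{Chi}
\chi(O(1/B_k))=O(1/\Delta_k),\qquad \chi(o(1/B_k))=o(1/\Delta_k).
\end{equation}

Let $z=(k,i)$, $o'=(-h,i_0)$ and $j=\max(h,\ell)$. Then $j=o(\Delta_k)$, and
$j\le k/2$ for large $k$. By stationarity $\bE p_n(k+h,i)=\bE p_n^{o'}(z)$. So it
is enough to show that
\begin{equation}\label{Goal}
\bE\sup_n|p_n^{o'}(z)-p_n^o(z)|=o(1/\Delta_k).
\end{equation}

Let $x\in\{o,o'\}$. The time spent by the walk from $x$ to the left of
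$L_{\bar x}$ is finite, and its annealed law does not depend on $k$ or $h$. The
quenched mean of the time spent in $L_l$ is at most $CW_l$. By subadditivity and
concavity of $\min(1,\cdot)$,
\begin{equation}\label{Short}
\bE\,\bbE_x\min(1,T_j/B_k)\le o(1)+2j\chi(C/B_k)\to0 .
\end{equation}

By the strong Markov property $p_n^x(z)=\bbE_x\,p^{\,y}_{n-T_j}(z)$, where
$y=\xi_{T_j}$. Using \eqref{Inv} for the starting point $y$, we obtain
\begin{equation}\label{Shift}
\sup_n\big|p_n^x(z)-\bbE_x\,p^{\,y}_n(z)\big|\le\min(1,CW_kZ),
\end{equation}
where
\[
Z=\int_{-\pi/d}^{\pi/d}\Phi_{j,k}(t)\,\bbE_x\min\big(1,|t|(T_j+d)\big)\,dt .
\]
Theorem \ref{ThChar} implies that
$\bE\Phi_{j,k}(u/B_k)\le C\exp(-c|u|^{\min(s,1)})$ for $|u|\le\pi B_k/d$. For
$s=2$ this uses that $u\ln(10B_k/u)$ increases on $[1,\pi B_k]$. Substitute
$t=u/B_k$ in $Z$. The $\bP$-mean of the integrand is bounded by the integrable
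function just found, and by \eqref{Short} it tends to zero for each $u$. Hence
$\bE Z=o(1/B_k)$.

The variable $Z$ depends only on the layers to the left of $L_k$, and $W_k$ only
on those to the right. By independence, Jensen's inequality and \eqref{Chi}, the
mean of the right hand side of \eqref{Shift} is
\[
\bE\chi(CZ)\le\chi(C\bE Z)=o(1/\Delta_k).
\]
Finally, since $\zeta_l\ge\eps$ entrywise, the laws of $\xi_{T_j}$ under $\bbP_o$
and $\bbP_{o'}$ are within $(1-\eps)^j=o(1/\Delta_k)$ in total variation. This
proves \eqref{Goal}.
\end{proof}

\begin{proof}[Proof of part (b)]
The limit law is continuous, so the distribution functions converge uniformly.
As $|X_{n+u}-X_n|\le u$, the same holds for the law $\bar p_n$. Hence we can
choose positive integers $h_n=o(\varsigma_n)$, with $h_n/\varsigma_n$ tending to
zero slowly enough, such that
\[
\sum_{0\le h<h_n}\bar p_n(k_n+h)=\frac{h_n}{\varsigma_n}\big(f(t)+o(1)\big).
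\]
Since $h_n=o(\Delta_{k_n})$, part (a) shows that each term on the left is
$\bar p_n(k_n)+o(1/\varsigma_n)$, uniformly in $h$. Dividing by
$h_n/\varsigma_n$ completes the proof.
\end{proof}

\end{document}
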